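\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\UU}{{\rm U}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\tr}{{\rm tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Isospectral space forms of compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact, simply connected, irreducible symmetric spaces which cover two isospectral non-isometric manifolds, leaving five spaces undecided. Up to these five, this answers a question of Lauret and Linowitz. In particular, we show that the groups $\SU(3)$, $\Sp(2)$ and ${\rm G}_2$ cover such a pair, which settles the case of Lie groups, and that $\SU(3)/\SO(3)$ does not.
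\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact, simply connected, irreducible Riemannian symmetric space. A {\it space form} of $X$ is a manifold $\Gamma\backslash X$, where $\Gamma$ is a finite group of isometries acting freely. We call $X$ {\it inaudible} if it has two space forms $M$ and $M'$ such that:
\smallskip

(I1) the Laplacians on functions of $M$ and $M'$ have the same spectrum,
\smallskip

(I2) $M$ and $M'$ are not isometric.
\smallskip

\noindent If there is no such pair, we call $X$ {\it audible}.

For symmetric spaces of non-compact type the analogous question has a uniform answer. After work of Spatzier \cite{spatzier}, McReynolds proved in \cite{mcr} that every irreducible one covers closed, isospectral, non-isometric manifolds. In the compact case there are far fewer free actions, and the answer depends on $X$. The case of spheres is classical. Even-dimensional spheres are trivially audible, and so is ${\rm S}^3$ by work of Ikeda and Yamamoto \cite{iy,yam,ike80b}. All spheres of odd dimension $\geq 5$ are inaudible (see \cite{ike80a} and \cite[\S 6]{ll}). We refer to \cite{cl,col} for recent progress on spherical space forms.

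Lauret and Linowitz ask in \cite[Question 1.15]{ll} for the list of all inaudible spaces. Let $\Gr_\R(p,q)$ denote the space of oriented $p$-planes in $\R^{p+q}$, and $\chi(X)$ the Euler characteristic of $X$. Our main result is the following.

\begin{thm}\label{thm:main}
Assume that $X$ is not one of the five spaces
\begin{equation}\label{eq:five}
\Gr_\R(3,3),\quad \Gr_\R(3,5),\quad \Gr_\R(3,9),\quad \Gr_\R(5,7),\quad \SU(5)/\SO(5).
\end{equation}
Then $X$ is inaudible if, and only if, $\chi(X)=0$ and $X$ is neither ${\rm S}^3$ nor $\SU(3)/\SO(3)$.
\end{thm}

The closest earlier result is \cite[Thm.~1.16]{ll}: a compact, simply connected, simple Lie group with a bi-invariant metric is inaudible, provided it is not $\SU(2)$, $\SU(3)$, $\Sp(2)$ or ${\rm G}_2$. The last three groups were left open there. We deal with them in Section~\ref{sec:groups}.

\begin{thm}\label{thm:groups}
The groups $\SU(3)$, $\Sp(2)$ and ${\rm G}_2$ are inaudible. Hence $\SU(2)$ is the only audible compact, simply connected, simple Lie group.
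\end{thm}

The examples in \cite{ll} come from finite subgroups of the Lie group itself, and so does ours for ${\rm G}_2$. For $\Sp(2)$ we let finite groups act on both sides. For $\SU(3)$ we also need the isometry $g\mapsto g^{-1}$ in order to match the elements of the two groups.

Lauret and Linowitz single out $\SU(3)/\SO(3)$ as a more challenging case \cite[\S 7]{ll}. This space has infinitely many space forms. As it has rank two, one eigenspace of its Laplacian may contain many irreducible representations. In Section~\ref{sec:wu} we separate them by means of Hecke's theorem on primes in sectors, and prove:

\begin{thm}\label{thm:wu}
The space $\SU(3)/\SO(3)$ is audible.
\end{thm}

The spaces with $\chi(X)\neq 0$ have finitely many space forms, classified by Wolf \cite[Ch.~9]{wolfbook}. Several of them may have the same volume. In Section~\ref{sec:equal} we tell them apart with two further spectral invariants.

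\begin{thm}\label{thm:equal}
If $\chi(X)\neq 0$, then $X$ is audible.
\end{thm}

The last ingredient is easier. It uses the metacyclic groups that Ikeda introduced for spheres in \cite{ike83} and applied to real Grassmannians in \cite{ike97}. In Section~\ref{sec:meta} we recall his argument and check that these groups work on further spaces.

\begin{prop}\label{prop:meta}
The following spaces are inaudible:
\begin{itemize}
\item[(i)] $\Gr_\R(p,q)$ with $p,q$ odd and $p+q\notin\{2,4,6,8,12\}$,
\item[(ii)] $\SU(N)/\SO(N)$ for $N\geq 6$, and $\SU(N)/\Sp(N/2)$ for $N\geq 6$ even,
\item[(iii)] ${\rm E}_6/{\rm F}_4$ and ${\rm E}_6/{\rm PSp}(4)$.
\end{itemize}
\end{prop}

By Cartan's classification, a space with $\chi(X)=0$ is a Lie group, an odd-dimensional sphere, $\SU(3)/\SO(3)$, a space in Proposition~\ref{prop:meta}, or a space in \eqref{eq:five}. (Recall that $\SU(4)/\SO(4)=\Gr_\R(3,3)$ and $\SU(4)/\Sp(2)={\rm S}^5$.) So Theorem~\ref{thm:main} follows from the statements above and the known case of spheres. We have not been able to decide any of the five spaces \eqref{eq:five}.

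\tableofcontents

\section{General notations on space forms}

We denote by $I$ the isometry group of $X$, by $G$ its identity component, and by $K\subset G$ the stabilizer of a point. We call a finite subgroup of $I$ {\it free} if it acts freely on $X$. It is enough to check this on elements of prime order. Two free subgroups define isometric space forms if, and only if, they are conjugate in $I$. We use Cartan's determination of $I$, for which we refer to \cite[Ch.~8]{wolfbook} and \cite[Ch.~VII]{loos}. We write $\mu_n$ for the group of $n$-th roots of unity in $\CC$.

Two finite subgroups of a group are {\it almost conjugate} if they have the same number of elements in each conjugacy class. We use Sunada's theorem \cite{sunada} in the following form (see \cite[Cor.~2.13]{wolf01} or \cite[\S 2]{ll}).

\begin{prop}\label{prop:sunada}
If two free subgroups $\Gamma$ and $\Gamma'$ are almost conjugate in $I$, then $\Gamma\backslash X$ and $\Gamma'\backslash X$ are isospectral.
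\end{prop}

They are even {\it strongly} isospectral, so for instance isospectral on $p$-forms for all $p$. This applies to all the pairs constructed below.

For results in the other direction we need some invariants. Let $E$ be the eigenspace of the smallest nonzero eigenvalue of the Laplacian of $X$. It is a representation of $I$. For a free subgroup $\Gamma\neq 1$ we set
$$t(\Gamma)=\sum_{\gamma\in\Gamma\smallsetminus\{1\}}\tr(\gamma\,|\,E)\qquad\text{and}\qquad \ell(\Gamma)=\min_{\gamma\in\Gamma\smallsetminus\{1\}}\ \min_{x\in X}\,{\rm dist}(x,\gamma x).$$

\begin{lemma}\label{lem:inv}
The spectrum of $\Gamma\backslash X$ determines $|\Gamma|$, $t(\Gamma)$ and $\ell(\Gamma)$.
\end{lemma}

\begin{proof}
It determines the volume, hence $|\Gamma|$. It determines $\dim E^\Gamma$, hence $t(\Gamma)$. Let $p_s(x,y)$ be the heat kernel of $X$ and $Z_\Gamma(s)$ the heat trace of $\Gamma\backslash X$. We have
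$$|\Gamma|\,Z_\Gamma(s)-Z_{\{1\}}(s)=\sum_{\gamma\neq 1}\int_X p_s(x,\gamma x)\,dx.$$
Varadhan's formula asserts that $-4s\log p_s(x,y)$ tends to ${\rm dist}(x,y)^2$ as $s\to 0$, uniformly on $X\times X$ \cite[Ch.~5]{hsu}. So $-4s$ times the logarithm of the right-hand side tends to $\ell(\Gamma)^2$.
\end{proof}

\section{The groups of rank two}\label{sec:groups}

In this section $X$ is a compact, simply connected, simple Lie group $H$. The group $H\times H$ acts by $(x,y)\cdot h=xhy^{-1}$, and $G$ is its quotient by the diagonal copy of the center of $H$. The element $(x,y)$ has a fixed point if, and only if, $x$ and $y$ are conjugate in $H$. The group $I$ is generated by $G$, the automorphisms of $H$, and the inversion $\iota:h\mapsto h^{-1}$. We have $\iota\,(x,y)\,\iota^{-1}=(y,x)$.

Theorem~\ref{thm:groups} follows from Proposition~\ref{prop:sunada} and the three examples below.

\medskip
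\begin{center}{\sc Example 1}\end{center}
\smallskip

Take $H={\rm G}_2$, with maximal torus $T$, and let $T[n]$ be the $n$-torsion subgroup of $T$. A long root $\alpha$ and a short root $\beta$ orthogonal to it define a subgroup
$$\SO(4)=(\SU(2)\times\SU(2))/\langle(-1,-1)\rangle$$
containing $T$. We view $\SU(2)$ as the unit quaternions, so that $T$ is the image of $\UU(1)\times\UU(1)$. The element $w=(j,j)$ is an involution acting on $T$ by inversion. With ${\rm Q}_8=\{\pm1,\pm i,\pm j,\pm k\}$, set
$$\Gamma=({\rm Q}_8\times{\rm Q}_8)/\langle(-1,-1)\rangle\qquad\text{and}\qquad\Gamma'=T[4]\rtimes\langle w\rangle.$$
These two groups have order $32$ and act freely on $H$ by left translations.

\begin{prop}
The groups $\Gamma$ and $\Gamma'$ are almost conjugate in ${\rm G}_2$, but not isomorphic.
\end{prop}

\begin{proof}
The Weyl group is transitive on the three involutions of $T$, so ${\rm G}_2$ has a single class of involutions. The $12$ coroots are nonzero modulo $2$ and distinct modulo $4$ in the coroot lattice, since their lengths are at most $\sqrt3$ times the minimal length in this lattice. So the $12$ elements of order $4$ in $T$ are the values of the coroots at $i$. Six of them are conjugate to $\alpha^\vee(i)$ and six to $\beta^\vee(i)$. The $19$ other nontrivial elements of $\Gamma'$ are involutions.

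The elements of order $4$ in $\Gamma$ are the $(q,1)$ and the $(1,q)$ with $q\in\{\pm i,\pm j,\pm k\}$. Again six are conjugate to $\alpha^\vee(i)$ and six to $\beta^\vee(i)$, and the $19$ other nontrivial elements are involutions. Finally, the elements of order $4$ all have the same square in $\Gamma$, but not in $\Gamma'$.
\end{proof}

\medskip
\begin{center}{\sc Example 2}\end{center}
\smallskip

Take $H=\Sp(2)$ and $T=\{{\rm diag}(x_1,x_2)\,|\,x_i\in\UU(1)\}$. The Weyl group $W$ permutes and inverts the $x_i$. We start from three subgroups of $\UU(1)^4$:
\begin{align*}
C&=\{(a,\,b,\,ab,\,a/b)\ |\ a,b\in\mu_3\},\\
D&=\{z\in\mu_4^4\ |\ z_1^2=z_2^2=z_3^2=z_4^2,\ \ z_1z_2z_3z_4=1\},\\
D'&=\{z\in\mu_4^4\ |\ z_1^2=z_2^2=z_3^2=z_4^2,\ \ z_1z_2z_3z_4=z_1^2\}.
\end{align*}
The group $C$ is the tetracode, and we use it as Conway and Sloane do in their construction of isospectral lattices of rank $4$ \cite{cs}. A {\it sign change} is an automorphism of $\UU(1)^4$ inverting some of the coordinates. We have the following properties.
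\begin{itemize}
\item[(a)] We have $D\neq D'$, and inverting any one coordinate exchanges $D$ and $D'$.
\item[(b)] Each nontrivial element of $C$ has exactly one coordinate equal to $1$, and the four subgroups of order $3$ of $C$ correspond to the four coordinates.
\end{itemize}
By (b), a sign change preserving $C$ has the same sign on any three coordinates. So it is the identity or the total inversion, and it preserves $D$.

The difficulty is to obtain a free action. Define a surjective morphism with finite kernel $\psi:T\times T\to\UU(1)^4$ by
$$\psi(x,y)=\bigl(x_1^{15},\ x_2^{3},\ (y_1y_2)^7,\ y_1/y_2\bigr),$$
and set $\Gamma=\psi^{-1}(CD)$ and $\Gamma'=\psi^{-1}(CD')$. Both groups contain the kernel $\langle(-1,-1)\rangle$ of $H\times H\to G$.

\begin{prop}
The images of $\Gamma$ and $\Gamma'$ in $G$ are free, almost conjugate, and not conjugate in $I$.
\end{prop}

\begin{proof}
Only the primes $2,3,5,7$ divide $|\Gamma|=|\Gamma'|$. The two groups have the same $5$-part $\{x_1\in\mu_5,\ x_2=1,\ y=1\}$ and the same $7$-part $\{x=1,\ y_1=y_2\in\mu_7\}$.

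Let $(x,y)$ be an element of $\Gamma$ or $\Gamma'$ with $x$ conjugate to $y$. We have to show $x=y=\pm1$, and we may assume that its order is a power of a prime $p$. For $p=5$ or $7$, one of $x$ and $y$ is trivial, so both are.

For $p=3$ we have $\psi(x,y)\in C$, which gives $y^3=1$, hence $x^3=1$. The first two coordinates of $\psi(x,y)$ are then trivial, so $\psi(x,y)=1$ by (b). This gives $y=1$, hence $x=1$.

For $p=2$, the element $z=\psi(x,y)$ is in $D\cup D'$. If $z_1^2=-1$, then $x_1,x_2\in\{\pm i\}$, so $y_1,y_2\in\{\pm i\}$ and $z_4^2=1$, which is absurd. Hence all the $z_i$ are $\pm1$, with product $1$. So the $x_i$, and then the $y_i$, are $\pm1$, and we have $1=z_1z_2z_3z_4=x_1x_2$. This shows $x=y=\pm1$, and both images are free.

The four maps
$$x_1\mapsto x_1^{-1},\qquad x_2\mapsto x_2^{-1},\qquad (y_1,y_2)\mapsto(y_2^{-1},y_1^{-1}),\qquad (y_1,y_2)\mapsto(y_2,y_1)$$
generate a subgroup $W_0$ of $W\times W$, which $\psi$ identifies with the group of sign changes. Given $c\in C$, choose $i$ with $c_i=1$. By (a), the $i$-th map above sends $\psi^{-1}(cD)$ onto $\psi^{-1}(cD')$. So $\Gamma$ and $\Gamma'$ are almost conjugate in $H\times H$, and their images are almost conjugate in $G$.

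Assume that these images are conjugate in $I$. The group $H$ has no outer automorphism, and the $5$-parts lie in the first factor. So $\Gamma$ and $\Gamma'$ are conjugate under $H\times H$. For each of the two groups, the first projection contains ${\rm diag}(\zeta_5,\zeta_3)$ and the second contains ${\rm diag}(\zeta_7\zeta_3,\zeta_7)$, where $\zeta_n$ generates $\mu_n$. These elements are regular, so both groups have centralizer $T\times T$. Hence $\Gamma'=w\Gamma$ for some $w\in W\times W$. As $w$ preserves the $5$-part and the $7$-part, it lies in $W_0$. The corresponding sign change preserves $C$ and sends $D$ to $D'$, a contradiction.
\end{proof}

\medskip
\begin{center}{\sc Example 3}\end{center}
\smallskip

Take $H=\SU(3)$. We identify the $7$-torsion of its diagonal torus with the group $V$ of triples in $\Z/7\Z$ with sum $0$. Two triples are conjugate in $H$ if, and only if, one is a permutation of the other. We then write $x\sim y$. If $x$ has a zero entry, then $x\sim -x$.

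Let $\Gamma\simeq(\Z/7\Z)^2$ be the subgroup of $V\times V$ generated by the elements $P$ and $Q$ of the following table, which lists a generator $(x,y)$ of each of its eight subgroups of order $7$.
$$\begin{array}{c|c|c||c|c|c}
 & x & y & & x & y\\ \hline
Q & (1,4,2) & (4,0,3) & P+3Q & (4,0,3) & (1,2,4)\\
P & (1,2,4) & (3,2,2) & P+4Q & (5,4,5) & (5,2,0)\\
P+Q & (2,6,6) & (0,2,5) & P+5Q & (6,1,0) & (2,2,3)\\
P+2Q & (3,3,1) & (4,2,1) & P+6Q & (0,5,2) & (6,2,6)
\end{array}$$
For $v=(x,y)$ set $v'=(x,-y)$, and define $\Gamma'=\{v'\,|\,v\in\Gamma\}$. Both groups embed in $G$. The device of dualizing one of two components, and of checking conjugacy separately on subgroups which cover the group, also appears in \cite[\S 4, Example 1]{cg}.

\begin{prop}
The groups $\Gamma$ and $\Gamma'$ are free, almost conjugate in $I$, and not conjugate in $I$.
\end{prop}

\begin{proof}
No entry of the table satisfies $x\sim y$ or $x\sim-y$, so both groups are free.

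Let $v=(x,y)$ be in the table. If $y$ has a zero entry, then $v'$ is conjugate to $v$. If $x$ has one, then $v'$ is conjugate to $-v$. This leaves $P$ and $P+2Q$, for which we have
\begin{align*}
P'&=((1,2,4),(4,5,5)), & 4(P+2Q)&=((5,5,4),(2,1,4)),\\
(P+2Q)'&=((3,3,1),(3,5,6)), & 5P&=((5,3,6),(1,3,3)).
\end{align*}
The two elements on each line are conjugate under $G\iota$. We have thus matched the eight subgroups of order $7$ of $\Gamma'$ with conjugates of the eight subgroups of order $7$ of $\Gamma$. So $\Gamma$ and $\Gamma'$ are almost conjugate in $I$.

Assume that they are conjugate in $I$. Complex conjugation acts by $-1$ on $V\times V$, so it preserves $\Gamma$. As $49$ is prime to the order of the center of $H$, the group $\Gamma'$ is conjugate under $H\times H$ either to $\Gamma$ or to $\iota\Gamma\iota^{-1}$.

In the first case, considering $P'$, we find $(x,y)\in\Gamma$ with $x\sim(1,2,4)$ and $y\sim(4,5,5)$. But the elements of $\Gamma$ with $x\sim(1,2,4)$ are the $cP$ and $cQ$ with $c\in\{1,2,4\}$. For these, $y$ has a zero entry or is one of $(3,2,2)$, $(6,4,4)$, $(5,1,1)$.

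In the second case, considering $(P+5Q)'$, we find $(x,y)\in\Gamma$ with $x\sim(4,5,5)$ and $y\sim(0,1,6)$. But the elements of $\Gamma$ with $y\sim(0,1,6)$ are $\pm2Q$, $\pm3(P+Q)$ and $\pm3(P+4Q)$. For these, $x$ is $\pm(2,1,4)$, $\pm(6,4,4)$ or $\pm(1,5,1)$. Both cases are impossible.
\end{proof}

\section{Metacyclic examples}\label{sec:meta}

Fix an integer $n\geq2$, a prime $m\equiv1\bmod n$, and an element $r$ of order $n$ in $(\Z/m\Z)^\times$. Set $\xi=e^{2\pi i/n^2}$ and $\eta=\xi^n$. Let $A\in\UU(n)$ be the diagonal matrix with entries $e^{2\pi i r^k/m}$, for $k\in\Z/n\Z$. Let $P$ be the cyclic permutation matrix with $PAP^{-1}=A^r$. For $l$ prime to $n$, Ikeda's group is
$$\Gamma_l=\langle A\rangle\rtimes\langle\xi^lP\rangle\subset\UU(n).$$
It has order $mn^2$. Its elements of prime order are powers of $A$ or of the scalar $\eta$.

\begin{lemma}\label{lem:ikeda}
The groups $\Gamma_1$ and $\Gamma_l$ are almost conjugate in $\UU(n)$. Any isomorphism $\Gamma_1\to\Gamma_l$ sends $\eta$ to $\eta^l$.
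\end{lemma}

\begin{proof}
Consider the bijection $\Gamma_l\to\Gamma_1$ sending $\xi^{lj}A^iP^j$ to $\xi^{lj}A^iP^{lj}$. If $n$ divides $j$, these two elements are equal. Otherwise $r^j\neq1$, so $A^iP^j$ is conjugate to $P^j$ by a power of $A$. Likewise $A^iP^{lj}$ is conjugate to $P^{lj}$, which has the same eigenvalues as $P^j$. This proves the first assertion.

An isomorphism preserves $\langle A\rangle$. It sends $\xi P$ to an element $\xi^{lj}A^iP^j$ which acts on $\langle A\rangle$ by the $r$-th power, so $j\equiv1\bmod n$. The $n$-th power of this element is $\eta^l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meta}]
In case (i), write $p+q=2n$, so that $G=\SO(2n)\supset\UU(n)$. An element of $G$ with a fixed point is conjugate into $\SO(p)\times\SO(q)$, so it has the eigenvalue $1$. Hence the $\Gamma_l$ are free. By assumption there is an $l$ prime to $n$ with $l\not\equiv\pm1\bmod n$. As $2n\neq8$, every automorphism of $G$ preserves the trace on $\R^{2n}$. But $\eta$ and $\eta^l$ have different traces. By Lemma~\ref{lem:ikeda}, $\Gamma_1$ and $\Gamma_l$ are almost conjugate but not conjugate in $I$.

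In cases (ii) and (iii), let $\widetilde G$ be the universal cover of $G$, and let $\phi$ be the character of a faithful representation of $\widetilde G$ of dimension $N$ or $27$. An element of $\widetilde G$ with a fixed point has a real value under $\phi$. This is clear for $\SO(N)$ and $\Sp(N/2)$, and all the characters of ${\rm F}_4$ and $\Sp(4)$ are real. In particular the kernel of $\widetilde G\to G$ has order $\leq2$.

Take $n=5$ and $m=11$. Embed $\UU(5)$ in $\SU(6)$ by $g\mapsto{\rm diag}(g,\det g^{-1})$, and $\SU(6)$ in $\widetilde G$ in the standard way. In case (iii), the $27$-dimensional representation restricts to $\Lambda^2\CC^6\oplus(\CC^6)^\ast\oplus(\CC^6)^\ast$, up to duality. The trace of $A$ on $\CC^5$ is $\theta=(-1+\sqrt{-11})/2$, and on $\Lambda^2\CC^5$ it is $(\theta^2-\overline\theta)/2=-1$. We obtain
$$\begin{array}{lll}
\text{in case (ii):} & \phi(A)=\theta+N-5, & \phi(\eta^k)=5\eta^k+N-5,\\[2pt]
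\text{in case (iii):} & \phi(A)=\overline\theta, & \phi(\eta^k)=5\eta^k+10\eta^{2k}+10\eta^{4k}+2.
\end{array}$$
So $\phi(A)$ is not real, and the four numbers $\phi(\eta^k)$, $1\leq k\leq4$, are distinct. Hence $\phi$ is not real on any element of prime order of $\Gamma_l$, and $\Gamma_l$ is free.

If $\Gamma_1$ and $\Gamma_2$ were conjugate in $I$, then, as they have odd order, some automorphism of $\widetilde G$ would send $\Gamma_1$ to $\Gamma_2$. It would send $\eta$ to $\eta^2$ by Lemma~\ref{lem:ikeda}. But an automorphism transforms $\phi$ into $\phi$ or $\overline\phi$, whereas $\phi(\eta^2)$ differs from $\phi(\eta)$ and $\phi(\eta^4)$.
\end{proof}

\section{The case $X=\SU(3)/\SO(3)$}\label{sec:wu}

We view $X$ as the set of symmetric matrices $S$ in $\SU(3)$, on which $G=\SU(3)$ acts by $S\mapsto gS\,{}^{\rm t}g$. We have $I=G\rtimes\langle\sigma\rangle$, where $\sigma$ is complex conjugation. The first lemma is due to Wolf \cite[Ch.~9]{wolfbook}.

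\begin{lemma}\label{lem:cyclic}
A free subgroup $\Gamma$ of $I$ is cyclic, of odd order, and contained in $G$.
\end{lemma}

\begin{proof}
An element of $G$ with the eigenvalue $1$ is conjugate into $\SO(3)$, so it has a fixed point. This applies to the involutions of $G$. If $g\sigma$ is an involution, then $g$ is symmetric, say $g=h\,{}^{\rm t}h$ with $h\in G$, and $g\sigma=h\sigma h^{-1}$ has a fixed point as well. So $|\Gamma|$ is odd and $\Gamma\subset G$.

If $\Gamma$ is not abelian, it acts irreducibly on $\CC^3$, since its irreducible representations have odd dimension. By Burnside's theorem on zeros of characters, it then contains an element of trace $0$. This element has characteristic polynomial $z^3-1$, hence the eigenvalue $1$, a contradiction. So $\Gamma$ is diagonalizable, and each diagonal entry embeds it in $\CC^\times$.
\end{proof}

Set $\zeta=e^{i\pi/3}$. We identify the weight lattice of $G$ with $\OO=\Z[\zeta]$, the fundamental weights being $1$ and $\zeta$. The open dominant chamber is $C=\{0<\arg z<\pi/3\}$, the walls are the three lines $\R\zeta^k$, and the half-sum of positive roots is $\rho=1+\zeta$. The Weyl group $W$ is generated by $z\mapsto\overline z$ and $z\mapsto\zeta^2z$. For $\mu\in\OO$, let $\chi_\mu$ be the virtual character
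$$\chi_\mu=\Bigl(\sum_{w\in W}{\rm sgn}(w)\,e^{w\mu}\Bigr)\Big/\Bigl(\sum_{w\in W}{\rm sgn}(w)\,e^{w\rho}\Bigr).$$
For $\mu\in C$ it is the irreducible character of highest weight $\mu-\rho$. By the Cartan--Helgason theorem \cite[Ch.~V, Thm.~4.1]{helgason}, ${\rm L}^2(X)$ is the sum of the irreducible representations with $\mu\in C\cap(\rho+2\OO)$, each occurring once. Up to a constant factor, the Laplacian acts on such a summand by $|\mu|^2-3$.

From now on we fix two free subgroups $\Gamma$ and $\Gamma'$ with isospectral quotients. They have the same odd order $N$. Set
$$a(\mu)=\sum_{\gamma\in\Gamma}\chi_\mu(\gamma)-\sum_{\gamma\in\Gamma'}\chi_\mu(\gamma).$$
Our aim is to show $a=0$. For $\alpha\in\OO$ define a function $e_\alpha$ on $\CC$ by
$$e_\alpha(z)=\begin{cases}(-1)^k&\text{if }z\in\zeta^kC\text{ and }\alpha\equiv\zeta^k\rho\bmod 2\OO,\\ 0&\text{if there is no such }k.\end{cases}$$
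The ring $\OO/2\OO$ is the field with four elements, in which $\zeta$ has order $3$. So for $\alpha\notin2\OO$, the function $e_\alpha$ is nonzero on exactly two opposite chambers. Set $e(\mu)=e_\mu(\mu)$.

\begin{lemma}\label{lem:a}
\begin{itemize}
\item[(i)] On each coset of $N\OO$, the function $a$ is a polynomial in the two real coordinates.
\item[(ii)] Both $a$ and $e$ change sign under $\mu\mapsto\zeta\mu$ and under $\mu\mapsto\overline\mu$.
\item[(iii)] For every integer $n$, we have $\sum_{|\mu|^2=n}e(\mu)a(\mu)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a diagonal element with $\gamma^N=1$, and $R$ the set of positive roots trivial on $\gamma$. The limit form of Weyl's formula reads
$$\chi_\mu(\gamma)=c_\gamma\sum_{w\in W}{\rm sgn}(w)\,e^{w\mu}(\gamma)\prod_{\delta\in R}\langle w\mu,\delta\rangle,$$
with $c_\gamma$ independent of $\mu$. This proves (i).

We have $a(w\mu)={\rm sgn}(w)a(\mu)$ for $w\in W$. As there are three positive roots, we also have $\chi_{-\mu}(\gamma)=-\chi_\mu(\gamma^{-1})$, hence $a(-\mu)=-a(\mu)$. Since $\zeta=-\zeta^4$, this proves (ii) for $a$. For $e$ it follows from the definition and from $\overline C=\zeta^{-1}C$ and $\overline\rho=\zeta^{-1}\rho$.

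By (ii), the sum in (iii) is $6N$ times the difference of the multiplicities of the eigenvalue $n-3$ on the two quotients.
\end{proof}

For a given $n$, assertion (iii) is a single relation among many values of $a$. We shall multiply all the elements of norm $n$ by a large prime of variable argument. They then cross the walls at different moments, which isolates each of them up to units. We need the following case of Hecke's equidistribution theorem \cite{hecke}:
\smallskip

(H) {\it For any integer $M\geq1$, any nonempty open sector of $\CC$ contains infinitely many $\varpi\in\OO$ such that $\varpi\equiv1\bmod M\OO$ and $|\varpi|^2$ is a prime number.}

\begin{prop}\label{prop:azero}
We have $a=0$.
\end{prop}

\begin{proof}
For $\alpha\in\OO$, let $P_\alpha$ be the polynomial function on $\CC$ which agrees with $a$ on $\alpha+N\OO$. Assume that these finitely many polynomials are not all zero. Let $d$ be their largest degree, and $H_\alpha$ the homogeneous part of degree $d$ of $P_\alpha$. Choose $\alpha$ with $H_\alpha\neq0$. As $N$ is odd, we may assume $\alpha\notin2\OO$. Let $B$ be the finite set of $\beta\in\OO$ with $|\beta|=|\alpha|$.

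Let $\varpi\equiv1\bmod2N\OO$ be such that $|\varpi|^2$ is a prime not dividing $3|\alpha|^2$. An element of norm $|\alpha\varpi|^2$ is divisible by exactly one of $\varpi$ and $\overline\varpi$. So it is uniquely of the form $\beta\varpi$ or $\overline{\beta\varpi}$ with $\beta\in B$. By Lemma~\ref{lem:a} (ii) and (iii), we have
$$\sum_{\beta\in B}e_\beta(\beta\varpi)\,P_\beta(\beta\varpi)=0.$$
Let $z$ be a complex number of modulus $1$ such that no $\beta z$ lies on a wall. By (H) we may let $|\varpi|$ tend to infinity with $\varpi/|\varpi|\to z$. Dividing by $|\varpi|^d$, we obtain
\begin{equation}\label{eq:limit}
\sum_{\beta\in B}e_\beta(\beta z)\,H_\beta(\beta z)=0.
\end{equation}

Now choose $z_0$ of modulus $1$ such that $\alpha z_0$ lies on the boundary of a chamber on which $e_\alpha$ is nonzero. For $\beta\in B$, the point $\beta z_0$ lies on a wall if, and only if, $\beta/\alpha$ is a power of $\zeta$. By Lemma~\ref{lem:a} (ii), the six corresponding terms of \eqref{eq:limit} are equal. For the other $\beta$, the factor $e_\beta(\beta z)$ is constant near $z_0$. So there is a homogeneous polynomial $Q$ of degree $d$ with
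$$Q(z)+6\,e_\alpha(\alpha z)\,H_\alpha(\alpha z)=0$$
for all $z\neq z_0$ near $z_0$ on the unit circle. On one side of $z_0$ we have $e_\alpha(\alpha z)=0$. So $Q$ vanishes on an arc, and $Q=0$ by homogeneity. On the other side we have $e_\alpha(\alpha z)=\pm1$, so $H_\alpha=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wu}]
By Proposition~\ref{prop:azero}, every irreducible character of $G$ has the same sum over $\Gamma$ and over $\Gamma'$. So these groups are almost conjugate in $G$. By Lemma~\ref{lem:cyclic}, $\Gamma$ is cyclic. A generator of $\Gamma$ is conjugate to an element of $\Gamma'$, which has order $N$ and thus generates $\Gamma'$.
\end{proof}

\section{The case $\chi(X)\neq0$}\label{sec:equal}

In this section we assume $\chi(X)\neq0$, or equivalently, that $K$ contains a maximal torus of $G$. Every element of $G$ then has a fixed point, so {\it a free subgroup embeds in $I/G$}. By Lemma~\ref{lem:inv}, Theorem~\ref{thm:equal} is a consequence of:

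\begin{prop}\label{prop:equal}
Two nontrivial free subgroups with the same order, and the same invariants $t$ and $\ell$, are conjugate in $I$.
\end{prop}

We prove this case by case, recovering on the way what we need of Wolf's classification. Let $\Gr_\CC(p,q)$ and $\Gr_\HH(p,q)$ be the Grassmannians of $p$-planes in $\CC^{p+q}$ and $\HH^{p+q}$. By Cartan's results, $I/G$ is trivial except in the following cases.
$$\begin{array}{l|l}
I/G & X\\ \hline
\Z/2\Z & {\rm E}_6/\SU(6)\SU(2),\ \ {\rm E}_6/{\rm Spin}(10)\UU(1),\ \ {\rm E}_7/{\rm E}_6\UU(1),\\
 & {\rm E}_7/(\SU(8)/\mu_2),\ \ \Sp(n)/\UU(n),\ \ \Gr_\HH(p,p),\ \ \SO(2n)/\UU(n)\ (n\geq5),\\
 & \Gr_\CC(p,q)\ (p\neq q),\ \ \Gr_\R(p,q)\ (p+q\text{ odd})\\
(\Z/2\Z)^2 & \Gr_\CC(p,p)\ (p\geq2),\ \ \Gr_\R(p,q)\ (p\neq q\text{ both even})\\
{\rm D}_8 & \Gr_\R(p,p)\ (p\geq6\text{ even})\\
{\rm S}_4 & \Gr_\R(4,4)
\end{array}$$
Here ${\rm D}_8$ is the dihedral group of order $8$. The eigenspace $E$ is given by the Cartan--Helgason theorem, as follows.
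\begin{itemize}
\item If $X$ is Hermitian, $E$ is the adjoint representation of $G$.
\item For ${\rm E}_7/(\SU(8)/\mu_2)$, it is the irreducible representation of dimension $1463$.
\item For $\Gr_\CC(p,q)$, $\Gr_\HH(p,q)$, and $\Gr_\R(p,q)$ with $p,q\geq4$, it is the space $E_0$ of functions $U\mapsto\tr(A\,{\rm pr}_U)$, where $A$ is self-adjoint of trace $0$ and ${\rm pr}_U$ is the orthogonal projection on $U$. The exception is $\Gr_\R(4,4)$, for which $E=E_0\oplus\Lambda^4\R^8$.
\end{itemize}

\smallskip
{\bf Notation:} {\it We denote by $d_j$ a linear isometry of square $1$ whose eigenspaces satisfy $\dim V_+-\dim V_-=2j\geq0$, and by $J$ an orthogonal complex structure on a Euclidean space. For a free involution $\gamma$ we write $t(\gamma)$ and $\ell(\gamma)$ for the invariants of $\langle\gamma\rangle$.}
\smallskip

In a Grassmannian of unoriented subspaces, the distance is the Euclidean norm of the vector of principal angles. If $p=q$, any $p$-plane $U$ meets the eigenspace $V_+$ of $d_j$ in dimension $\geq j$, so we have
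\begin{equation}\label{eq:dist}
{\rm dist}\bigl(U,(d_jU)^\perp\bigr)\geq\sqrt j\,\pi/2.
\end{equation}

\begin{lemma}
Proposition~\ref{prop:equal} holds if $G$ is exceptional or symplectic.
\end{lemma}

\begin{proof}
For ${\rm E}_6$ we have $I={\rm Aut}(G)$, and $X$ is the conjugacy class of involutions of $G$ with trace $-2$, or $14$, on the Lie algebra. Any outer automorphism is conjugate to one centralizing a maximal torus of ${\rm F}_4$. The involutions in this torus have traces $-4+2=-2$ and $20-6=14$ on $\mathbf{78}=\mathbf{52}\oplus\mathbf{26}$. So every isometry has a fixed point.

In the other cases $G$ is adjoint and $I=G\times\langle f\rangle$, with $f$ acting on $E$ by a sign. A free involution is of the form $fg$ with $g\in G$ and $g^2=1$. It is enough to see that the trace of $g$ on $E$ determines its class.

For ${\rm E}_7$ there are four classes with $g^2=1$. Their traces on $\mathbf{133}$ are $133,\,5,\,-7,\,25$. Their traces on $\mathbf{1463}={\rm Sym}^2\,\mathbf{56}-\mathbf{133}$ are $1463,\,55,\,-21,\,-53$.

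For $G=\Sp(n)/\mu_2$ the classes are those of the $d_j$ and of the scalar matrix $i$. Their traces on the adjoint representation are $8j^2+n$ and $-n$, which settles $\Sp(n)/\UU(n)$. For $\Gr_\HH(p,p)$ we have $fU=U^\perp$. The element $i$ is conjugate to $\bigl(\begin{smallmatrix}0&-1_p\\1_p&0\end{smallmatrix}\bigr)$, so $fi$ has a fixed point. The trace of $d_j$ on $E_0$ is $8j^2-n-1$, which determines $j$.
\end{proof}

\begin{lemma}
Proposition~\ref{prop:equal} holds for $\SO(2n)/\UU(n)$ with $n\geq5$, and for $\Gr_\CC(p,q)$.
\end{lemma}

\begin{proof}
View $\SO(2n)/\UU(n)$ as the set of $J\in\SO(2n)$ inducing a given orientation, with the metric induced by $-\tr(A^2)$. The space $E$ consists of the linear functions of $J$. The isometries outside $G$ are the maps $\gamma_g:J\mapsto-gJg^{-1}$, with $g\in{\rm O}(2n)$ and $\det g=(-1)^n$. Such a map is an involution when $g=\pm d_j$ or $g^2=-1$. In the latter case $n$ is even. If moreover $g\in X$, then any $J$ anticommuting with $g$ lies in $X$ and is fixed by $\gamma_g$. So the $g$ with $g^2=-1$ give at most one class of free involutions.

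The trace of $\gamma_g$ on $E$ is $n-2j^2$ for $g=d_j$, and $-n$ for $g^2=-1$. The only coincidence occurs for $j^2=n$, which forces $j\geq3$. We then use $\ell$. For $g=d_j$ and any $J$, we have $\gamma_gJ=-J$ on $V_+\cap JV_+$, which has dimension $\geq2j$. So $\ell(\gamma_g)^2\geq2j\pi^2\geq6\pi^2$. For $g^2=-1$, choose a $g$-stable decomposition $\R^{2n-4}\perp\R^4$, and $J\in X$ which preserves it and anticommutes with $g$ on $\R^{2n-4}$. Then $J$ and $\gamma_gJ$ agree on $\R^{2n-4}$. The elements of $X$ with this restriction form a round $2$-sphere of radius $2$, so $\ell(\gamma_g)^2\leq4\pi^2$.

Consider now $\Gr_\CC(p,q)$. An involution induced by an antiunitary map is conjugate to complex conjugation $\sigma$, which has fixed points, or to a quaternionic structure $\kappa$. This settles the case $p\neq q$, and also ${\rm S}^2=\Gr_\CC(1,1)$.

For $p=q\geq2$ we also have the central isometry $fU=U^\perp$. The involutions $f\sigma$ and $f\kappa$ fix the maximal isotropic subspaces of a symmetric, respectively alternating, bilinear form. So a nontrivial free subgroup has order $2$, and is conjugate to $\langle\kappa\rangle$ or to some $\langle fd_j\rangle$. As $f$ acts by $-1$ on $E_0$, we have
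$$t(fd_j)=1-4j^2\qquad\text{and}\qquad t(\kappa)=(2p^2-p-1)-(2p^2+p)=-2p-1.$$
If these are equal, then $p=2j^2-1$ is odd and $j\geq2$. So $\ell(fd_j)>\pi/2$ by \eqref{eq:dist}. On the other hand, a $p$-plane containing a $\kappa$-stable subspace of dimension $p-1$ shows $\ell(\kappa)\leq\pi/2$.
\end{proof}

It remains to treat $X=\Gr_\R(p,q)$ with $p$ even. Set $n=p+q$ and let $f$ be the reversal of orientation. The group ${\rm PO}(n)\times\langle f\rangle$ acts faithfully on $X$, and is equal to $I$ if $p\neq q$.

\begin{lemma}\label{lem:real}
A free involution in ${\rm PO}(n)\times\langle f\rangle$ is $f$ or of the form $fJ$. Proposition~\ref{prop:equal} holds if $p\neq q$.
\end{lemma}

\begin{proof}
An involution of this group is $g$ or $fg$, with $g\in{\rm O}(n)$ and $g^2=\pm1$. Assume $g^2=1$ and $g\neq\pm1$. As $0<p<n$, there are $g$-stable $p$-planes on which $g$ has determinant $1$, and others on which it has determinant $-1$. So $g$ and $fg$ both have fixed points. As $J\in G$, this proves the first assertion.

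For $p\neq q$, the group $I/G$ has exponent $2$ and all the free involutions lie in $fG$. So a nontrivial free subgroup is $\langle f\rangle$ or, for $n$ even, conjugate to $\langle fJ\rangle$. For $n$ even, $f$ acts on $E$ by a scalar and $fJ$ does not, so $t(f)\neq t(fJ)$.
\end{proof}

Assume finally that $p=q\geq4$ is even. Let $\beta$ send $U$ to $U^\perp$, oriented so that $U\oplus U^\perp$ is positively oriented. Then $F=\{1,f,\beta,f\beta\}$ is a Klein group and is the centralizer of $G$ in $I$. For $\det g=-1$ we have $g\beta g^{-1}=f\beta$. The group $I_1=F\rtimes{\rm PO}(2p)$ satisfies $I_1/G\simeq{\rm D}_8$, with center generated by $f$. It is equal to $I$ for $p\geq6$.

\begin{lemma}\label{lem:list}
A nontrivial free subgroup of $I_1$ is conjugate in $I_1$ to one of the following:
\begin{itemize}
\item[(a)] $\langle f\rangle$, or $\langle fJ\rangle$, or $\langle\beta d_j\rangle$ with $j>0$ even, or $\langle\beta J\rangle$,
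\item[(b)] $\langle f,\beta d_j\rangle$, of order $4$, with $j>0$,
\item[(c)] $\langle fJ,\beta d_k\rangle$, of order $4$, with $k>0$ even and $Jd_k=d_kJ$.
\end{itemize}
For given $j$ or $k$, each item gives at most one conjugacy class of free subgroups.
\end{lemma}

\begin{proof}
Any $J$ sends a Lagrangian subspace to its orthogonal. Hence:
\begin{equation}\label{eq:J}
\text{at least one of $\beta J$ and $f\beta J$ has a fixed point.}
\end{equation}
As all the $J$ are conjugate under ${\rm O}(2p)$, the free elements of the form $\beta J$ or $f\beta J$ are all conjugate. The elements $\beta d_j$ and $f\beta d_j$ are conjugate by a reflection commuting with $d_j$. Moreover $d_0$ sends the graph of an isometry $V_+\to V_-$ to its orthogonal, so $\beta d_0$ and $f\beta d_0$ have fixed points.

Let $\gamma\neq1$ be an element of a free subgroup $\Gamma$. It has the same order as its image in ${\rm D}_8$. If $\gamma\in{\rm PO}(2p)\times\langle f\rangle$, it is $f$ or $fJ$ by Lemma~\ref{lem:real}. In particular $|\Gamma|\leq4$. Otherwise $\gamma$ is $\beta g$ or $f\beta g$. If $\det g=1$, then $g^2=\pm1$, so up to sign $g$ is some $J$, or some $d_j$ with $j>0$ even. If $\det g=-1$, then $\gamma^2=fg^2$ is $f$ or $fJ$. As $g^2$ has the eigenvalue $1$, we get $\gamma^2=f$ and $g=\pm d_j$ with $j$ odd. This settles the case $|\Gamma|=2$.

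If $|\Gamma|=4$, its image contains the center of ${\rm D}_8$, so $\Gamma$ contains $f$ or some $fJ$. If $f\in\Gamma$, we are in case (b) by \eqref{eq:J}. Otherwise $\Gamma=\{1,fJ,\beta g,f\beta Jg\}$ with $\det g=1$. If $g$ and $Jg$ are both complex structures, they anticommute, hence are conjugate under $\SO(2p)$, which contradicts \eqref{eq:J}. After conjugating by a reflection if necessary, we may thus assume $g=d_k$. It commutes with $J$ up to sign, hence exactly, as its trace is nonzero. This is case (c).

Two complex structures $J$ and $J'$ commuting with $d_k$ are conjugate by some $h\in{\rm O}(V_+)\times{\rm O}(V_-)$. If $\det h=1$, the two groups in (c) are conjugate. If $\det h=-1$, then $f\beta J'd_k$ is conjugate to $\beta Jd_k$. By \eqref{eq:J} applied to $Jd_k$, the two groups are then not both free.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:equal}]
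On $E_0$, the elements $f$ and $\beta$ act by $1$ and $-1$, and the traces of $d_j$ and $J$ are $2j^2+p-1$ and $-p-1$.

Assume first $p\geq6$. The values of $t$ in case (a) of Lemma~\ref{lem:list} are
$$2p^2+p-1,\qquad -p-1,\qquad -2j^2-p+1,\qquad p+1.$$
They are distinct since $j\geq2$. In cases (b) and (c) they are $2p^2-4j^2-p+1$ and $-2k^2-p+1$. These determine $j$ and $k$, and they coincide only if $2j^2=p^2+k^2$, which forces $j>4$.

We then use $\ell$. A geodesic from $U$ to $fU$ projects to a closed geodesic of the unoriented Grassmannian, so it has length $\geq\pi$. Together with \eqref{eq:dist}, this gives $\ell\geq\pi$ in case (b). In case (c), take $U=U_0\perp U_1$ with $JU_0=U_0$, $\dim U_1=2$ and $JU_1\perp U_1$. Then $U$ and $JU$ have exactly two nonzero principal angles, both equal to $\pi/2$. Both orientations of $JU$ are thus at distance $\pi/\sqrt2$ from $U$, and $\ell\leq\pi/\sqrt2$.

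Assume now $p=4$. We first show that any $\gamma\in I\smallsetminus G$ of order $3$ has a fixed point. It induces a triality automorphism of $G={\rm PSO}(8)$. Its fixed subgroup has positive dimension, so it contains an involution $s$. The group $G$ has four classes of involutions: those of $d_0$ and $d_2$, and two classes of complex structures. Triality permutes the last three cyclically, so $s$ is conjugate to $d_0$. Hence $s$ is the geodesic symmetry at exactly four points of $X$. These are permuted by $\gamma$, which fixes one of them.

So a free subgroup is a $2$-group, and by Sylow's theorem we may conjugate it into $I_1$. By Lemma~\ref{lem:list}, its involutions lie in the normal subgroup $G\times F$ of $I$. As $I/G\simeq{\rm S}_4$ permutes the three involutions of $F$ transitively, a free involution is conjugate to $f$ or to $fJ$. On $\Lambda^4\R^8$ the element $f$ acts by $-1$, and $J$ has trace $6$. So we have
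$$t(f)=35-70=-35\qquad\text{and}\qquad t(fJ)=-5-6=-11.$$
In case (b), the contributions of $\beta d_j$ and $f\beta d_j$ on $\Lambda^4\R^8$ cancel, and $t=-41-4j^2$. In case (c) with $k=4$, the group contains $\beta$, so it is conjugate in $I$ to a group of type (b). In case (c) with $k=2$, no involution of the group is in $F$. All three are then conjugate to $fJ$, and $t=-33$. So $t$ separates the conjugacy classes of free subgroups of each order.
\end{proof}

\end{document}
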